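\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\let\eps\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\inn}{in}

\title{Powers of cycles just above the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher and Hladk\'y determined which squared cycles are forced in a large $n$-vertex graph by minimum degree $\delta\ge(\frac12+\nu)n$. We prove that their formula holds as soon as $\delta\ge\frac n2+(\frac12+o(1))\sqrt n$, and that the coefficient of $\sqrt n$ is best possible. For smaller $\delta$ it remains valid for all lengths above a logarithmic girth barrier, except that in a narrow window the longest predicted cycle can be missing. The same is true for higher powers. Moreover, for large $n$ and all $t\ge k+2$, we reduce the minimum degree problem for the $k$th power of $C_{(k+1)t}$ exactly to that for the cycle $C_{2t}$.
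\end{abstract}

\maketitle

\section{Introduction}

The $k$th power $C^k_\ell$ of the cycle $C_\ell$ is obtained by joining all pairs of vertices at distance at most~$k$. Two classical results say when an $n$-vertex graph $G$ must contain the shortest and the longest of these graphs. By Tur\'an's theorem, $\delta(G)>\frac{k-1}kn$ forces $C^k_{k+1}=K_{k+1}$. By the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, conjectured by P\'osa and Seymour, $\delta(G)\ge\frac k{k+1}n$ forces $C^k_n$ when $n$ is large.

Fix $k\ge2$, and call an integer $\delta$ \emph{admissible} if $\frac{k-1}kn<\delta<\frac k{k+1}n$. For such $\delta$ there are $(k+1)$-partite graphs of minimum degree $\delta$, so only lengths divisible by $k+1$ can be forced. Put
\[
 s=k\delta-(k-1)n,\qquad m=(k-1)\delta-(k-2)n .
\]
If $\delta(G)\ge\delta$, then any $k$ vertices have at least $s$ common neighbours, and any $k-1$ have at least $m$. Note that $m-s=n-\delta$, that $1\le s<m/2$, and that $n/k<m<n$. Finally, let
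\[
 r=r(m,s)=\Big\lfloor\frac{m-1}s\Big\rfloor,\qquad q=q(m,s)=\Big\lceil\frac mr\Big\rceil .
\]
Since $rs<m\le(r+1)s$, we have
\begin{equation}\label{eq:q}
 s+1\le q\le s+\lceil s/r\rceil,\qquad\text{and}\qquad q=s+1\ \text{ if }s^2<m .
\end{equation}
For $k=2$, the number $\lfloor3q/2\rfloor$ is the function $\mathrm{sc}(n,\delta)$ of Allen, B\"ottcher and Hladk\'y. They proved the following theorem for squares, and Hng extended it to higher powers.

\begin{theorem}[Allen, B\"ottcher \& Hladk\'y~\cite{ABH}; Hng~\cite{Hng}]\label{thm:old}
Let $k\ge2$ and $\nu>0$, let $n$ be sufficiently large, and let $\delta$ be admissible with $s\ge\nu n$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $C^k_{(k+1)t}\subseteq G$ for all $1\le t\le q/2$.
\item If $k=2$, then either $C^2_\ell\subseteq G$ for all $3\le\ell\le3q/2$ with $\ell\ne5$, or $C^2_{3t}\subseteq G$ for all $1\le t\le s-\nu n$.
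\end{enumerate}
\end{theorem}

This settles the problem for cycles of linear length. For $t=o(n)$, however, it locates the threshold for $C^k_{(k+1)t}$ only to within $o(n)$. The hypothesis $s\ge\nu n$ cannot just be deleted: an example in~\cite{ABH} has $\delta(G)>\frac n2+\frac15\sqrt n$ and no $C_6^2$. Our main theorem describes what happens without this hypothesis.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $0<\eps\le\frac1{10}$ there are $C$ and $n_0$ with the following property. Let $n\ge n_0$, let $\delta$ be admissible with $s\ge2$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $s^2\ge(2+\eps)m$, then $C^k_{(k+1)t}\subseteq G$ for all $1\le t\le q/2$.
\item In any case, $C^k_{(k+1)t}\subseteq G$ for all $C\frac{\log n}{\log s}\le t\le\frac{s+1}2$.
\item If $k=2$, then either $C^2_\ell\subseteq G$ for all $3\le\ell\le\frac32(s+1)$ with $\ell\neq5$, or $C^2_{3t}\subseteq G$ for all $C\frac{\log n}{\log s}\le t\le(1-\eps)s$. When $s^2\ge Cm$, we may here replace $s+1$ by $q$ and $C\frac{\log n}{\log s}$ by~$1$.
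\end{enumerate}
\end{theorem}

For squares, (i) weakens the assumption $\delta\ge\frac n2+\nu n$ to $\delta\ge\frac n2+(\frac12+o(1))\sqrt n$. The values of $t$ that are too small for (ii) lead to the open problem of how dense a $C_{2t}$-free graph can be. Our second theorem shows that, for $t\ge k+2$, ordinary even cycles are the only difficulty.

\begin{theorem}\label{thm:transfer}
For every $k\ge2$ there is $n_0$ such that the following are equivalent for all $n\ge n_0$, all admissible $\delta$ and all $t\ge k+2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $n$-vertex graph with minimum degree at least $\delta$ contains $C^k_{(k+1)t}$.
\item Every $m$-vertex graph with minimum degree at least $s$ contains $C_{2t}$.
\end{enumerate}
\end{theorem}

We now turn to the \emph{extremal graphs}, which are joins as in~\cite{ABH,Hng}. Given an $m$-vertex graph $H$ with $\delta(H)\ge s$, let $G(H)$ be the join of $H$ and the complete $(k-1)$-partite graph with parts of size $n-\delta$. It has $n$ vertices and minimum degree~$\delta$.

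\begin{proposition}\label{prop:join}
If $t\ge2$ and $C^k_{(k+1)t}\subseteq G(H)$, then $C_{2t}\subseteq H$.
\end{proposition}
\begin{proof}
Mark the vertices of the cycle that lie in $H$. Any $k$ consecutive vertices include a marked one, and any $k+1$ include two. So at least $2t$ vertices are marked, and successive marked vertices are at distance at most $k$. If more than $2t$ are marked, then by averaging some three successive marked vertices span an arc of length at most $k$, and we unmark the middle one. When $2t$ marked vertices remain, they form a cycle in~$H$.
\end{proof}

Four choices of $H$ show in what sense Theorem~\ref{thm:main} is sharp.

\emph{Cliques.} If $m\ge r(s+1)$, take $r$ disjoint cliques of almost equal size. Otherwise take $r$ copies of $K_{s+1}$, of which $r(s+1)-m+1$ share one vertex. No cycle is longer than $q$. Hence no $t>q/2$ with $t\ge2$ is ever forced.

\emph{Large girth.} There are $m$-vertex graphs with minimum degree at least $s$ and girth $\Omega(\log m/\log s)$, see~\cite{ESachs}. So the lower limit in (ii) is optimal up to the value of~$C$.

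\emph{Rings.} Let $s$ be even and $s/2+2\le N\le s$. Take $N$ copies of $K_{s+1}$ minus an edge, and glue them cyclically at the ends of the missing edges. Then $m=Ns$, $r=N-1$ and $q=s+2$. Every cycle has length at most $s+1$ or at least $2N$, so there is no $C_q$. Thus the formula of Theorem~\ref{thm:old}(i) can fail even for the longest cycle. For $N=s/2+2$ we have $s^2=2m-4s$, so the constant $2$ in (i) is optimal. For squares this example has $\delta>\frac n2+\frac12\sqrt n-1$.

\emph{Complete bipartite graphs.} The choice $H=K_{s,m-s}$ shows that $(1-\eps)s$ in (iii) cannot be raised beyond~$s$.

\smallskip
In terms of thresholds, we obtain the following. Let $t\ge2C\log n/\log\log n$, and suppose that $\delta_0$ is the least admissible $\delta$ with $q\ge2t$. Then the least minimum degree forcing $C^k_{(k+1)t}$ is exactly $\delta_0$, unless $\delta_0$ lies in the window $m\le s^2<(2+\eps)m$. In this window $q\le s+3$ by~\eqref{eq:q}, so (ii) shows that the threshold is $\delta_0$ or $\delta_0+1$. We do not decide in general which of the two it is.

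Let us mention some related work. For ordinary cycles and linear minimum degree, exact results are due to Nikiforov and Schelp~\cite{NS} and Allen~\cite{Allen}. The recent preprint~\cite{Forb} finds, in graphs of large average degree $d$, all even lengths in $[C\log L/\log d,L]$ for some $L\ge cd$. We need the exact upper end of such an interval, and obtain it by adapting a method of Keevash, Long and Skokan~\cite{KLS}. Theorem~\ref{thm:transfer} is in the spirit of the octahedron theorem of Erd\H os and Simonovits~\cite{ESim}, which reduces the Tur\'an problem for $C_6^2$ to that for~$C_4$.

\section{Main lemmas and proof of Theorems~\ref{thm:main} and~\ref{thm:transfer}}

A surplus $s=o(n)$ is invisible in a reduced graph, so we cannot work with connected triangle factors as in~\cite{ABH}. Instead we look for a set of exactly $m$ vertices in which every short enough cycle extends to a power of a cycle, and then study the cycles in this set.

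\smallskip
\paragraph{\bf Notation and tools.}
We write $\Gamma(v)$ for the neighbourhood of $v$, and $\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$. The length of a path is its number of edges, and disjoint means vertex-disjoint. By $x\ll y$ we mean that $x$ is sufficiently small in terms of $y$ and all earlier constants. We often use that a graph with at least $D$ times as many edges as vertices has a subgraph of minimum degree at least~$D$.

\begin{theorem}[Bondy \& Simonovits~\cite{BS}]\label{thm:BS}
A $C_{2t}$-free graph on $m$ vertices has at most $100tm^{1+1/t}$ edges.
\end{theorem}

\begin{theorem}[Williamson~\cite{Wil}]\label{thm:Wil}
In a graph with $f\ge4$ vertices and minimum degree at least $f/2+1$, any two vertices are joined by paths of all lengths from $2$ to $f-1$.
\end{theorem}

\paragraph{\bf Necklaces and bases.}
A \emph{necklace of type $(a,j)$} is a cyclic sequence of disjoint ordered cliques $S_1,\dots,S_a$, called \emph{beads}, such that $j$ beads are triangles, the others are edges, and the last vertex of each bead is adjacent to the first vertex of the next. For $a\ge2$, a necklace of type $(a,0)$ is just a $C_{2a}$. The triangles serve for the parity correction of~\cite{ABH}. A graph is \emph{$p$-flexible} if it has a necklace of type $(a,j)$ whenever $a\ge1$, $0\le j\le\min(a,2)$ and $2a+j\le p$.

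A set $U\subseteq V(G)$ is a \emph{base} if $C^k_{(k+1)a+j}\subseteq G$ whenever $G[U]$ has a necklace of type $(a,j)$ with $a\le s$. Observe that $\delta(G)\ge\delta$ implies
\begin{equation}\label{eq:U}
 \delta(G[U])\ge|U|-(n-\delta)=s-(m-|U|).
\end{equation}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
For $k\ge2$ and $0<\eps\le\frac1{10}$ there are $\nu>0$ and $s_0$ such that, if $s_0\le s\le\nu n$, every $n$-vertex graph $G$ with $\delta(G)\ge\delta$ satisfies one of the following.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item $C^k_{(k+1)t}\subseteq G$ for all $2\le t\le(1-\eps)s$.
\item $C^k_{(k+1)t}\subseteq G$ for all $k+2\le t\le s$, and $G$ has a base of size $m-k+1$.
\item $G$ has a base of size $m$.
\end{enumerate}
\end{lemma}

\paragraph{\bf Graphs with a missing even cycle.}
The other two lemmas concern $m$-vertex graphs $H$ which satisfy, for some even $\ell$,
\begin{equation}\label{eq:H}
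 \delta(H)\ge d\ge2,\qquad C_\ell\not\subseteq H,\qquad C\frac{\log m}{\log d}\le\ell\le(2-\eps)d .
\end{equation}
This implies $\ell\ge C$ and $d\ge C/2$, so $\ell$ and $d$ are large whenever $C$ is.

\begin{lemma}[Stability Lemma]\label{lem:stab}
For $0<\eps\le\frac1{10}$ and $\mu>0$ there is $C$ such that every $H$ satisfying~\eqref{eq:H} has disjoint vertex sets $Q_1,\dots,Q_N$ which cover all but at most $\mu m$ vertices and satisfy $|Q_i|\le\ell+\mu d$ and $\delta(H[Q_i])\ge(1-\mu)d$.
\end{lemma}

We call these sets \emph{cores}. From them we derive an exact statement.

\begin{lemma}[Extremal Lemma]\label{lem:ext}
For $0<\eps\le\frac1{10}$ there is $C$ such that the following hold for every $H$ satisfying~\eqref{eq:H} with an integer $d$, where $q=q(m,d)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $H$ is $(d+1)$-flexible.
\item If $d-m/d\ge(\frac12+\eps)\max(\ell,q)$, then $H$ is $q$-flexible.
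\end{enumerate}
\end{lemma}

The three lemmas are proved in Sections~\ref{sec:lift}, \ref{sec:stab} and~\ref{sec:ext}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu$ and $s_0$ from Lemma~\ref{lem:lift}. By~\eqref{eq:q} we may decrease $\nu$ and increase $s_0$ so that $s_0\le s\le\nu n$ implies $q\le(1+\eps/10)s$. Let $C\ge\max(k+2,10/\eps)$ be large enough for Lemma~\ref{lem:ext} with $\eps/10$ in place of $\eps$, and let $n$ be large. If $s<s_0$, all assertions are vacuous. If $s>\nu n$, they follow from Theorem~\ref{thm:old} with $\eps\nu$ in place of $\nu$. So we may apply Lemma~\ref{lem:lift}.

We first treat $t\le C\log n/\log s$ under the assumption $s^2\ge(2+\eps)m$. Then $t\le3C$. The case $t=1$ is Tur\'an's theorem. For $t\ge2$ we are done if (L1) holds. Otherwise, by~\eqref{eq:U}, some base induces a graph on at most $m$ vertices with minimum degree at least $s-k+1\ge\sqrt m+1$. This graph contains $C_4$, by counting paths of length two, and $C_{2t}$ for $3\le t\le3C$, by Theorem~\ref{thm:BS}. Hence $C^k_{(k+1)t}\subseteq G$.

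Now suppose that $C^k_{(k+1)t}\not\subseteq G$ for some $t$ with $C\log n/\log s\le t\le(1-\eps)s$; if there is no such $t$, we are done. Since $t\ge k+2$, case (L3) holds. The base induces a $C_{2t}$-free graph $H$ with $m$ vertices and $\delta(H)\ge s$. By Lemma~\ref{lem:ext}(a), $H$ is $(s+1)$-flexible. Thus $2t>s+1$, which proves~(ii).

If $s^2\ge(2+\eps)m$, then
\[
 s-m/s\ge(\tfrac12+\tfrac\eps5)s\ge(\tfrac12+\tfrac\eps{10})q .
\]
If also $2t\le q$, then $H$ is $q$-flexible by Lemma~\ref{lem:ext}(b) and so contains $C_{2t}$. This contradiction proves~(i).

If $s^2\ge Cm$, then $s-m/s\ge(1-\frac\eps{10})s\ge(\frac12+\frac\eps{10})\max(2t,q)$, so $H$ is $q$-flexible. To obtain (iii), let $k=2$, and let $H$ be $p$-flexible with $p\in\{s+1,q\}$. Given $3\le\ell\le3p/2$ with $\ell\ne5$, write $\ell=3a+j$ with $0\le j\le2$. Then $j\le a\le s$ and $2a+j=\lceil2\ell/3\rceil\le p$. So $H$ has a necklace of type $(a,j)$, and $C_\ell^2\subseteq G$.
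\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Proposition~\ref{prop:join}, (a) implies (b). Assume (b), and take $\nu$ and $s_0\ge10$ from Lemma~\ref{lem:lift} with $\eps=\frac1{10}$. The clique construction gives $2t\le q\le s+\lceil s/2\rceil$. As $n$ is large, graphs of large girth then show that $s\ge s_0$. Hence $t\le0.9s$. If $s>\nu n$, use Theorem~\ref{thm:old}(i). Otherwise apply Lemma~\ref{lem:lift}. In cases (L1) and (L2) we are done, and in case (L3) the base contains $C_{2t}$ by~\eqref{eq:U} and~(b).
\end{proof}

\section{Bases and the proof of Lemma~\ref{lem:lift}}\label{sec:lift}

We may assume that $G$ is almost $k$-partite. We shall see that one part contains many paths of length proportional to $s$. A bounded number of irregularities of $G$ suffices to string these paths together. If there are fewer irregularities than that, we find a base in the common neighbourhood of $k-1$ well-chosen vertices.

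\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\gamma_0=1/(3k)$. For $j=0,\dots,7$ in turn, put
\[
 \alpha_j=\gamma_j^2/10,\qquad h_j=(k+1)\lceil100/(\alpha_j\eps)\rceil,
\]
let $R_j$ be the Ramsey number $R(h_j,\lceil2/\gamma_j\rceil)$, and choose $\gamma_{j+1}\ll1/R_j$ if $j<7$. Then choose
\[
 1/R_7\gg\zeta\gg\xi\gg\beta\gg\nu\gg1/s_0 .
\]
Assume that (L1) fails.

Apply the degree form of the Regularity Lemma~\cite[Theorem~1.10]{KS} with parameters much smaller than $\beta$. If the reduced graph contains $K_{k+1}$, then by the Key Lemma~\cite[Theorem~2.1]{KS}, $G$ contains every $(k+1)$-colourable graph with maximum degree at most $2k$ and at most $(k+1)\nu n$ vertices. This gives (L1). So the reduced graph is $K_{k+1}$-free. Its relative minimum degree exceeds $\frac{3k-4}{3k-1}$, so it is $k$-partite by the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}. Hence a partition $V_1,\dots,V_k$ of $V(G)$ with the fewest edges inside the parts has at most $\beta^2n^2/(2k^2)$ such edges.

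Let $\inn(v)$ be the number of neighbours of $v$ in its own part, and put $X(\gamma)=\{v:\inn(v)>\gamma n\}$. Call $v$ \emph{typical} if $v\notin X(\beta)$. From $\delta>\frac{k-1}kn$ and the choice of the partition we get the following.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item Each $|V_i|$ is within $\beta n$ of $n/k$, and all but at most $\beta n$ vertices are typical.
\item Each $v$ has at most $\inn(v)+\beta n$ non-neighbours outside its own part.
\item Each $v$ has at least $\max(\inn(v),\gamma_0n)$ neighbours in every other part.
\end{enumerate}
For (P1), consider a vertex of least inner degree in a largest part. In (P3), the bound $\inn(v)$ holds by minimality, and the bound $\gamma_0n$ follows from (P2) if $\inn(v)<\gamma_0n$.

All our powers of cycles come from one greedy procedure, which extends the way paths are squared in~\cite{ABH}. Let $S_1,\dots,S_a$ be a cyclic sequence of disjoint ordered cliques of size two or three, with $a\le s$. A \emph{slot} is a pair $(g,i)$ with $g\in\mathbb Z_a$ and $2\le i\le k$. For a single value $i_0$, some slots $(g,i_0)$ may be \emph{occupied} by one typical vertex, or two adjacent typical vertices, of $V_{i_0}$. These vertices must be complete to $S_g\cup S_{g+1}$, and no vertex may be used twice.

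\begin{fact}\label{f:fill}
Suppose that $S_g\cup S_{g+1}$ has at least $\xi n$ common neighbours in $V_i$ for each unoccupied slot $(g,i)$. Suppose also that the last vertex of $S_g$ is adjacent to the first vertex of $S_{g+1}$ unless $(g,i_0)$ is doubly occupied. If $b$ slots are doubly occupied, then $G$ contains the $k$th power of a cycle of length $\sum_g|S_g|+(k-1)a+b$.
\end{fact}
\begin{proof}
Fill the free slots one at a time. For $(g,i)$ take an unused typical vertex of $V_i$ which is adjacent to all of $S_g\cup S_{g+1}$, and to all vertices already in slots $(g',i')$ with $g'\in\{g-1,g,g+1\}$ and $i'\ne i$. By (P1) and (P2), at most $(12k+1)\beta n+(k+3)s<\xi n$ common neighbours are unsuitable.

Now list the blocks $S_1,(1,2),\dots,(1,k),S_2,(2,2),\dots$ cyclically. Blocks fewer than $k$ places apart are completely joined. Two vertices in blocks further apart have distance at most $k$ only if exactly $k-1$ singleton blocks, and nothing else, lie between them. They are then the last vertex of some $S_g$ and the first of $S_{g+1}$, and are adjacent by assumption.
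\end{proof}

Put $d_0=\lceil\eps s/(2k)\rceil$.

\begin{fact}\label{f:rich}
For some $i$, all but at most $\zeta n$ vertices of $V_i$ have at least $d_0$ neighbours in $V_i\setminus X(\zeta)$.
\end{fact}
\begin{proof}
Suppose not. We use dependent random choice (see~\cite{FS}). If $|X(\zeta)|\le s\zeta^{-k}$, let $X'=X(\zeta)$, and let $L_i$ consist of the vertices of $V_i$ with fewer than $d_0$ neighbours in $V_i\setminus X(\zeta)$. Otherwise let $X'\subseteq X(\zeta)$ have size $\lceil s\zeta^{-k}\rceil$, and let $L_i=V_i$. In both cases $|L_i|\ge\zeta n$.

Choose $v_i\in L_i$ uniformly and independently, and let $S$ be the common neighbourhood of $v_1,\dots,v_k$ in $X'$. In the first case $|S|\ge s-k(d_0-1)$, and in the second $\mathbb E|S|\ge s$ by (P3). So $\mathbb E|S|\ge(1-\eps/2)s$.

Call a pair \emph{poor} if it has fewer than $2\xi n$ common neighbours in some part. The expected number of poor pairs in $S$ is at most $(2\xi/\zeta)|X'|^2\le\eps^2s^2/32$. Delete from $S$ all vertices lying in at least $\eps s/8$ of these pairs. In expectation we delete at most $\eps s/2$ vertices, so for some choice at least $(1-\eps)s$ remain. Apply Theorem~\ref{thm:Wil} to the graph of non-poor pairs on them. For each $2\le t\le(1-\eps)s$ we get a cyclic sequence $x_1,\dots,x_t$ of distinct vertices with no poor consecutive pair. Pick distinct typical vertices $y_g\in V_1\cap\Gamma(x_g)\cap\Gamma(x_{g+1})$. Fact~\ref{f:fill} with $S_g=(x_g,y_g)$ gives $C^k_{(k+1)t}$. So (L1) holds, a contradiction.
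\end{proof}

We may assume $i=1$ in Fact~\ref{f:rich}. Let $A=V_1\setminus X(\zeta)$. From each vertex of $A$ with at least $d_0$ neighbours in $A$, draw \emph{arcs} to exactly $d_0$ of them. All but at most $2\zeta n$ vertices of $V_1$ are tails of arcs. A vertex outside $V_1$ is \emph{good} if it is typical and is adjacent to both ends of all but at most $\sqrt\zeta\,d_0n$ arcs. By (P2), the ends of an arc have at most $4\zeta n$ non-neighbours outside $V_1$ in total. So at most $5\sqrt\zeta\,n$ vertices outside $V_1$ are not good.

\begin{fact}\label{f:paths}
Let $0\le j\le7$ and $h\le h_j$, and let $T$ be a set of at most $2h$ good vertices. For $1\le g\le h$, let $N_g\subseteq V_1$ have size at least $\alpha_jn$, and let $1\le p_g\le6s/h_j$. Then $G[A]$ has disjoint paths $P_1,\dots,P_h$, complete to $T$, such that $P_g$ has $p_g$ vertices and its odd-numbered vertices lie in~$N_g$.
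\end{fact}
\begin{proof}
We find the paths in turn. At least $(\alpha_j-2\zeta)d_0n$ arcs have their tail in $N_g$. At most $2h\sqrt\zeta\,d_0n$ arcs are not complete to $T$, and at most $12s\zeta n$ meet earlier paths. So at least $\alpha_jd_0n/2$ arcs remain. For some bipartition of $A$, a quarter of them go from the first side to the second. They form a bipartite graph with one class inside $N_g$, which has a subgraph of minimum degree at least $\alpha_jd_0/8\ge6s/h_j$. In this subgraph we find $P_g$ greedily.
\end{proof}

For $2\le i\le k$ and $0\le j\le7$, an \emph{$(i,j)$-connector} is a path $byb'$ whose ends are good vertices of $V_i$ and whose centre $y\in V_i\cup(V_1\setminus A)$ has at least $\gamma_jn$ neighbours in~$V_1$.

\begin{fact}\label{f:conn}
There are no $R_j$ disjoint $(i,j)$-connectors.
\end{fact}
\begin{proof}
Suppose there are. By inclusion--exclusion, among any $\lceil2/\gamma_j\rceil$ centres there are two with at least $\alpha_jn$ common neighbours in $V_1$. So some $h_j$ centres have this property pairwise.

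Let $2\le t\le s$. Put $h=h_j$ if $t\ge2h_j$, and $h=1$ otherwise. Take $h$ of these connectors $b_gy_gb'_g$, indexed cyclically, and write $t=t_1+\dots+t_h$ with almost equal $t_g\ge2$. Apply Fact~\ref{f:paths} with $T$ the set of their ends, $N_g=V_1\cap\Gamma(y_g)\cap\Gamma(y_{g+1})$ and $p_g=2t_g-1$. Cut the cycle $y_1P_1y_2\dots y_hP_h$ into $t$ beads of size two, starting at $y_1$. No two consecutive beads both contain a centre. Put $b_g$ and $b'_g$ into the two $V_i$-slots on either side of the bead containing $y_g$. By (P2) and (P3), every other slot has at least $(\gamma_0-8\zeta)n$ common neighbours available. Fact~\ref{f:fill} gives $C^k_{(k+1)t}$. So (L1) holds, a contradiction.
\end{proof}

\begin{fact}\label{f:match}
If some $V_i$ with $i\ge2$ contains $h_0$ disjoint edges with good ends, then $C^k_{(k+1)t}\subseteq G$ for all $k+2\le t\le s$.
\end{fact}
\begin{proof}
Put $h=h_0$ if $t\ge2h_0$, and $h=k+1$ otherwise. Then $a=t-h/(k+1)$ is an integer and $a\ge h$. Fix $h$ of the edges. Fact~\ref{f:paths} with $j=0$ and $N_g=V_1$ gives $h$ disjoint paths in $A$, complete to these edges, whose orders are even and sum to $2a$. Cut the paths into beads of size two, and arrange the paths cyclically. Occupy the $V_i$-slot after each path by one of the edges. Fact~\ref{f:fill} gives the $k$th power of a cycle of length $(k+1)a+h=(k+1)t$.
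\end{proof}

It remains to construct the base. For $i\ge2$, let $Y_i$ be the vertex set of a maximal family of disjoint paths $byb'$ in $G[V_i]$ with good ends. By (P3) these paths are $(i,0)$-connectors. If the hypothesis of Fact~\ref{f:match} fails, add to each $Y_i$ the vertices of a maximal matching among the good vertices of $V_i$. In either case $|Y_i|\le5R_0$.

Each vertex of $V_i\setminus Y_i$ has at most one good neighbour in $V_i\setminus Y_i$. Let $B_i$ be the set of good vertices of $V_i\setminus Y_i$ all of whose neighbours in $V_i\setminus Y_i$ are good. Then $|B_i|\ge|V_i|-|Y_i|-10\sqrt\zeta\,n\ge n/(2k)$. A vertex of $B_i$ has at most one neighbour in $V_i\setminus Y_i$, and none if the hypothesis of Fact~\ref{f:match} fails.

Put $Z_0=Y_2\cup\dots\cup Y_k$ and $Z_j=Z_0\cup(X(\gamma_j)\cap V_1)$ for $1\le j\le7$. We have $|X(\gamma_j)\cap V_1|<R_j$, since otherwise (P3) would let us greedily choose $R_j$ disjoint $(2,j)$-connectors. So $|Z_j|\le6kR_j$. By the pigeonhole principle there are sets $B_i\supseteq B_i^0\supseteq\dots\supseteq B_i^6$ such that all vertices of $B_i^j$ have the same neighbourhood in $Z_j$, and
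\[
 |B_i^j|\ge2^{-|Z_j|}|B_i|\ge13\gamma_{j+1}n .
\]
Pick $u_i\in B_i^6$, and let $U=(V_1\cup Z_0)\cap\Gamma(u_2)\cap\dots\cap\Gamma(u_k)$. Then $|U|\ge m-k+1$, and $|U|\ge m$ if the hypothesis of Fact~\ref{f:match} fails.

Consider at most six vertices of $U$. For some $0\le j\le6$, none of them lies in $Z_{j+1}\setminus Z_j$. Those in $Z_j$ are adjacent to $u_i$, and hence to all of $B_i^j$. The others lie in $V_1\setminus X(\gamma_{j+1})$, so by (P2) each misses at most $2\gamma_{j+1}n$ vertices of $B_i^j$. Our vertices therefore have at least $\gamma_{j+1}n\ge\xi n$ common neighbours in each $V_i$ with $i\ge2$. By Fact~\ref{f:fill}, $U$ and all its subsets are bases. Thus (L2) or (L3) holds.
\end{proof}

\section{Hubs and the proof of Lemma~\ref{lem:stab}}\label{sec:stab}

We pack $H$ with small, highly connected subgraphs, called hubs, and group these into classes of at most about $\ell$ vertices. This plan, and the construction of hubs, come from Keevash, Long and Skokan~\cite{KLS}. In their setting a bound on the independence number makes the hubs cover almost all vertices. We have no such bound, and must also deal with small sets that meet many edges. Facts~\ref{f:unbal} and~\ref{f:net} do this.

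We need the following lemma, which goes back to~\cite{BS}.

\begin{lemma}[Verstra\"ete~\cite{Ver}]\label{lem:theta}
Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into non-empty sets which is not a proper $2$-colouring. Then $\Theta$ has paths of all lengths $1,\dots,|V(\Theta)|-1$ with one end in $A$ and the other in~$B$.
\end{lemma}

Fix $\rho>1$ and $h\in\mathbb N$. A \emph{layer} of a bipartite graph $B$ is a subgraph $B[X',Y']$, where $X'$ and $Y'$ are non-empty subsets of different colour classes, such that $B-Y'$ contains a rooted tree in which all vertices of $X'$ have the same depth, and this depth is at most $2h+1$. Non-empty subsets of $X'$ and $Y'$ again give a layer. Like Bukh and Jiang~\cite{BJ}, we work with three consecutive levels of a search tree.

\begin{lemma}\label{lem:layer}
Let $B$ be a bipartite graph with non-empty classes $X,Y$ and at most $\rho^h$ vertices. Let $D\ge5$ and $0<\eta\le\frac14$.
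\begin{enumerate}[label={\rm(\alph*)}]
\item If all vertices of $X$ have degree at least $D$, then there is a layer with $X'\subseteq X$ and $\frac{|X'|}{|Y'|}\ge\frac\eta{4\rho}\frac{|X|}{|Y|}$ in which all vertices of $X'$ have degree at least $(1-2\eta)(D-1)$.
\item If $e(B)\ge D|V(B)|$, then there is a layer of minimum degree at least $D/(50\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\kappa=|X|/|Y|$. Replace $X$ by a minimal non-empty subset with $|X|\ge\kappa|\Gamma(X)|$, and $Y$ by $\Gamma(X)$. For non-empty $S\subseteq Y$, minimality gives $|X\setminus\Gamma(S)|\le\kappa|Y\setminus S|$, and so $|\Gamma(S)|\ge\kappa|S|$.

Take a breadth-first search tree rooted in $Y$, with levels $L_0,L_1,\dots$, and put $S_i=L_0\cup L_2\cup\dots\cup L_{2i}$. For some $i\le h$ we have $|S_{i+1}|\le\rho|S_i|$. Then
\[
 \sum_{j\le i}|L_{2j+1}|=|\Gamma(S_i)|\ge\frac\kappa\rho|S_{i+1}|\ge\frac\kappa{2\rho}\sum_{j\le i}|L_{2j}\cup L_{2j+2}| .
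\]
So $|L_{2j+1}|\ge\frac\kappa{2\rho}|L_{2j}\cup L_{2j+2}|>0$ for some $j\le h$. Put each vertex of $L_{2j}$ into a set $R$ independently with probability $\eta$. Let $X'$ consist of the vertices of $L_{2j+1}$ that have their parent in $R$, and at most a $2\eta$-fraction of their other neighbours in $R$. By Markov's inequality, $\mathbb E|X'|\ge\eta|L_{2j+1}|/2$. Fix $R$ attaining this bound, and let $Y'=(L_{2j}\cup L_{2j+2})\setminus R$.

(b) Pass to a subgraph of minimum degree at least $D$, call its larger class $X$, and apply (a) with $\eta=\frac14$. The resulting layer has at least $0.4D|X'|$ edges and at most $17\rho|X'|$ vertices, so it contains the required one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Choose $1/C\ll\eta\ll\eps,\mu$. Theorem~\ref{thm:BS} and~\eqref{eq:H} give $d\le100\ell d^{2/C}$, so $\ell\ge\sqrt d$ and $m\le\ell^{2\ell/C}$. Put
\[
 \rho=\ell^{10^{-6}},\quad h=\lceil\log_\rho m\rceil\le\ell/100,\quad u=\ell^{0.98},\quad\lambda=\ell^{0.3},\quad j_0=\lceil2\ell^{0.02}\rceil .
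\]

\begin{fact}\label{f:thin}
If a layer of a bipartite subgraph of $H$ has minimum degree at least $D\ge3$, then $D<\ell/2$, and some set of at most $\ell$ vertices spans at least $D^2/2$ edges of the layer.
\end{fact}
\begin{proof}
Suppose first that the layer contains a cycle of length at least $\ell$ with a chord, and call this graph $\Theta$. Let $z$ be the deepest common ancestor of $X'\cap V(\Theta)$ in the tree, and let $e\le2h+1$ be its distance from these vertices. Let $A\neq\emptyset$ be the set of those that lie below one fixed child of $z$. It is a proper subset of $X'\cap V(\Theta)$. Lemma~\ref{lem:theta} gives a path of length $\ell-2e$ from $A$ to a vertex outside $A$, which lies in $X'$ by parity. The tree closes this path to a $C_\ell$. So there is no such~$\Theta$.

Now let $v_1v_2\dots$ be a longest path in the layer, and let $v_j$ be the last neighbour of $v_1$ on it. The cycle $v_1\dots v_j$ has a chord, so $2D\le j<\ell$. For each neighbour $v_i$ of $v_1$, the same argument applies to the rotated path $v_{i-1}\dots v_1v_iv_{i+1}\dots$. So at least $D$ of the vertices $v_i$ with $i\le\ell$ have all their neighbours in the layer among these vertices.
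\end{proof}

\begin{fact}\label{f:unbal}
For every $Y\subseteq V(H)$, at most $\rho^2|Y|$ vertices outside $Y$ have at least $(\frac12+\frac\eps{10})\ell$ neighbours in~$Y$.
\end{fact}
\begin{proof}
Otherwise Lemma~\ref{lem:layer}(a) gives a layer with $|Y'|\le\frac4{\eta\rho}|X'|$ and at least $(\frac12+\frac\eps{20})\ell|X'|\ge\frac\ell2(|X'|+|Y'|)$ edges. It contains a layer of minimum degree at least $\ell/2$, contrary to Fact~\ref{f:thin}.
\end{proof}

A \emph{hub} is a bipartite subgraph $U$ of $H$, with $u\le|U|\le3u$ vertices, that has the following property. After deleting any set of at most $\lambda$ vertices, any two remaining vertices are joined by paths of all lengths in $[3,(1-\eta)|U|]$ that have the parity dictated by the bipartition.

\begin{fact}\label{f:hub}
Every set $Z$ spanning more than $|Z|\ell/\rho$ edges contains a hub.
\end{fact}
\begin{proof}
Pass to a bipartite subgraph with at least half of the edges. By Lemma~\ref{lem:layer}(b) and Fact~\ref{f:thin}, it has a subgraph with at most $\ell$ vertices and at least $\ell^2/\rho^5$ edges. Pad this with isolated vertices to order $\ell$, and choose $200$ of its vertices independently at random. By convexity, their common neighbourhood has expected size at least $\ell\rho^{-1000}=\ell^{0.999}$. The expected number of pairs in it with fewer than $\ell^{0.99}$ common neighbours is less than $1$. So one class contains a set $A$ of size $\lceil u\rceil$ in which every pair has at least $\ell^{0.99}$ common neighbours in the other class~$Y$.

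As long as possible, delete from $Y$ a vertex with fewer than $2\lambda$ neighbours in $A$, or delete from $A$ one vertex of a pair with fewer than $\ell^{0.99}/2$ common neighbours in $Y$. A deletion from $Y$ affects at most $2\lambda^2$ of the pairs then present. Each deletion from $A$ is caused by a new pair that has been affected at least $\ell^{0.99}/2$ times. So $A$ loses at most $4\ell^{0.61}$ vertices. Let $A=\{a_1,\dots,a_p\}$ and $Y$ now denote the remaining sets.

Sampling with probability $\ell^{-0.1}$ and using Chernoff's inequality, we find $Y_0\subseteq Y$ with $|Y_0|\le2\ell^{0.9}$ in which every pair from $A$ has at least $\ell^{0.8}$ common neighbours. For $i<p$, greedily choose distinct common neighbours $b_i\in Y\setminus Y_0$ of $a_i$ and $a_{i+1}$. We claim that $A$, $Y_0$ and the $b_i$ form a hub~$U$.

Let $|S|\le\lambda$, and let $x,y\in U\setminus S$ be distinct. Choose distinct $x',y'\in A\setminus S$, where $x'=x$ if $x\in A$ and $x'$ is a neighbour of $x$ otherwise, and likewise for $y'$. For $0\le j\le p-\lambda-2$, list $x'$, then the first $j$ vertices of $A\setminus(S\cup\{x',y'\})$, then $y'$. Join consecutive entries of the form $a_i,a_{i+1}$ through $b_i$ if $b_i\notin S\cup\{x,y\}$. Join the at most $\lambda+6$ other consecutive pairs through distinct vertices of $Y_0\setminus(S\cup\{x,y\})$. This gives an $x'$--$y'$ path of length $2j+2$, which extends to $x$ and $y$. As $|U|\le2p+2\ell^{0.9}$, all required lengths occur.
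\end{proof}

Fix a maximal family of disjoint hubs, and let $Z$ be the set of uncovered vertices. There are at most $m/u$ hubs, and $Z$ spans at most $m\ell/\rho$ edges. A \emph{link} is a path of length one or two between different hubs whose middle vertex, if any, is in $Z$. Call two hubs adjacent if they are joined by at least $\ell^{0.03}$ disjoint links. The union of the hubs in a component of this auxiliary graph is a \emph{class}. Let $P_1,P_2,\dots$ be the classes.

\begin{fact}\label{f:class}
For each class $P_i$ there is a cycle $O_i$ in $H$, of length less than $\ell$, which contains all but at most $3\eta\ell$ vertices of~$P_i$.
\end{fact}
\begin{proof}
Consider a tree on $j\le j_0$ hubs in the auxiliary graph. For each of its edges choose two links which have the same length and end in the same colour classes of the two hubs. Among any nine links between two hubs there are two of this kind, and $\ell^{0.03}\ge6j_0+9$. So all these links can be chosen disjoint.

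Walk around the tree, using every link once, and join consecutive links by disjoint paths inside their common hub. In each hub, give all but one of these paths length $3$ or $4$. They use fewer than $\lambda$ vertices, so the length of the last path can be varied in steps of two. (If $j=1$, close a path with an edge of the hub instead.) The resulting cycles are even, because the links come in pairs of the same kind. The shortest has length at most $12j\le\ell$, and the longest covers at least a $(1-2\eta)$-fraction of each of the $j$ hubs.

Since $C_\ell\not\subseteq H$, the longest cycle is shorter than $\ell$. This forces $j<j_0$. So every component has fewer than $j_0$ hubs, and we may apply the argument to a spanning tree of it.
\end{proof}

Let $S$ be a vertex set such that every hub either lies in $S$ or has at most $\lambda$ vertices in $S$. The non-empty sets $U\setminus S$, where $U$ is one of our hubs, are \emph{hub nodes}. The vertices of $S$ are \emph{point nodes}.

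\begin{fact}\label{f:net}
Let $\mathcal P$ be a family of paths of length one or two, with middle vertices in $Z\setminus S$, which are pairwise disjoint outside $S$. Suppose that each joins a hub node to another node, and that no two join the same pair of nodes. Then $|\mathcal P|\le\ell^{0.03}(m/u+|S|)$.
\end{fact}
\begin{proof}
Suppose not. Choose one colour class in each hub at random. For some choice, a quarter of the paths meet hub nodes only in the chosen classes. At least half of these have the same length, and at least half of those form a bipartite graph on the nodes. By Lemma~\ref{lem:layer}(b), this graph has a layer of minimum degree at least $\ell^{0.03}/(800\rho)>2j_0$. Take a path of length $2j_0$ in the layer with both ends in $X'$, and close it through the tree. We get a cycle of nodes of even length $g$, where $2j_0\le g\le2j_0+4h+2\le\ell/6$.

At least $j_0$ of its nodes are hub nodes. At each of them, the two paths end in distinct vertices of the same colour class. Joining these inside the hub nodes gives even cycles in $H$ whose lengths run, in steps of two, from at most $6g\le\ell$ to at least $j_0(1-2\eta)u>\ell$. One of them is a $C_\ell$, a contradiction.
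\end{proof}

We apply Fact~\ref{f:net} twice. First take a maximal family of disjoint links between different classes. Fewer than $\ell^{0.03}$ of them join any given pair of hubs. By Fact~\ref{f:net} with $S=\emptyset$, there are thus at most $\ell^{0.06}m/u$ of them. Let $W$ consist of their vertices, together with all hubs containing more than $\lambda$ of these vertices. Then
\[
 |W|\le3\ell^{0.06}\frac mu\Big(1+\frac{3u}\lambda\Big)\le m\ell^{-0.2}.
\]
Let $F_i$ consist of $P_i\setminus W$ and its neighbours in $Z\setminus W$. By maximality the sets $F_i$ are disjoint, and
\begin{equation}\label{eq:F}
 \Gamma(P_i\setminus W)\subseteq F_i\cup W,\qquad\Gamma(F_i\cap Z)\subseteq P_i\cup W\cup Z .
\end{equation}

Next, for each $i$ take a maximal family of disjoint paths of length one or two from $P_i\setminus W$ to $W$, with middle vertices in $F_i\cap Z$. Let $W_i$ be its vertex set. Fact~\ref{f:net} with $S=W$ applies to the union of these families, and gives $\sum_i|W_i|\le6m\ell^{-0.17}$. Let $Y$ be the union of $W$, all sets $W_i$, and all classes $P_i$ with $|W_i|>\eta\ell$. Since $|P_i|\le2\ell$, we have $|Y|\le m\ell^{-0.1}$.

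Call a vertex \emph{bad} if it lies in $Y$, or has at least $(\frac12+\frac\eps{10})\ell$ neighbours in $Y$, or lies in $Z$ and has at least $\eta\ell$ neighbours in $Z$. By Fact~\ref{f:unbal}, the number of bad vertices is at most
\[
 (1+\rho^2)|Y|+2m/(\eta\rho)\le\eta^2m .
\]
Let $v$ be a vertex that is not bad. If $v\in P_i$, then $|W_i|\le\eta\ell$, and $\Gamma(v)\cap W\subseteq W_i$ by maximality. By~\eqref{eq:F}, $v$ has at least $d-\eta\ell$ neighbours in $F_i$. If $v\in Z$, then $v$ has a neighbour in some $P_i\setminus Y$, because $d\ge(\frac12+\frac\eps4)\ell$. So $v\in F_i$, and again $|W_i|\le\eta\ell$ and $\Gamma(v)\cap W\subseteq W_i$. By~\eqref{eq:F}, $v$ has at least $d-2\eta\ell$ neighbours in $P_i\setminus W$, and thus more than $\ell/2$ neighbours on~$O_i$.

Let $Q_i$ be the set of vertices of $F_i$ that are not bad. We insert the vertices of $(Q_i\cap Z)\setminus V(O_i)$ into $O_i$ one at a time, each between two consecutive neighbours. This is possible while the cycle is shorter than $\ell$, and its length never reaches $\ell$. So all of them are inserted, and $|Q_i|\le\ell+3\eta\ell$.

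Finally, discard $Q_i$ if it is empty or if $F_i$ has more than $\eta|Q_i|$ bad vertices. This loses at most $\eta m$ vertices. Each remaining set satisfies $\delta(H[Q_i])\ge d-4\eta\ell$. Since $\ell\le2d$ and $\eta\ll\mu$, these sets are the required cores.
\end{proof}

\section{Near-extremal graphs and the proof of Lemma~\ref{lem:ext}}\label{sec:ext}

We first show that a dense set can absorb suitable outside vertices.

\begin{lemma}\label{lem:flex}
Let $\alpha>0$ and let $f$ be sufficiently large. Let $F,Y,Y'$ be disjoint vertex sets in a graph $H$, with $|F|=f$ and $\delta(H[F])\ge(\frac12+\alpha)f$, and let $p\le|F\cup Y\cup Y'|$. Suppose that $|Y|\le\alpha f/10$, that the vertices of $Y$ have pairwise disjoint pairs of neighbours in $F$, and that each vertex of $Y'$ has at least $p/2+3$ neighbours in $F$. Then $H$ is $p$-flexible.
\end{lemma}
\begin{proof}
Any two vertices of $F$ have at least $2\alpha f$ common neighbours in $F$. So $F$ contains disjoint triangles $x_1x_2x_3$ and $x_4x_5x_6$ together with the edges $x_3x_4$ and $x_6x_1$. These contain all required necklaces on at most six vertices. For the others it suffices to find cycles of all lengths from $7$ to $p$ through the path $P=x_1\dots x_6$.

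Theorem~\ref{thm:Wil}, applied to $F\setminus\{x_2,\dots,x_5\}$, gives the lengths up to $f$. For $1\le i\le|Y|$, extend $P$ through $i$ vertices of $Y$. For each of them we use its pair of neighbours and one connecting vertex of $F$. By Theorem~\ref{thm:Wil} we can close this path through all remaining vertices of $F$, which gives length $f+i$. Finally, insert vertices of $Y'$ one at a time. On a cycle of length less than $p$ containing $F$, such a vertex is adjacent to both ends of at least six edges, and one of these edges is not in~$P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $\mu=\eps/1000$ and let $C$ be large. Call a set $F$ \emph{solid} if $|F|\ge\ell/2$ and $\delta(H[F])\ge(\frac12+\frac\eps{10})|F|$. The cores given by Lemma~\ref{lem:stab} are solid, and solid sets induce graphs of diameter at most two.

\begin{fact}\label{f:two}
No two disjoint solid sets are joined by two disjoint paths of total length at most $\ell-4$.
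\end{fact}
\begin{proof}
We may assume that the paths meet the two sets $F,F'$ only in their ends. If their total length is $L$, then Theorem~\ref{thm:Wil} gives cycles of all lengths from $L+4\le\ell$ to $L+|F|+|F'|-2\ge\ell$.
\end{proof}

{\sl Proof of (a).} Suppose that $H$ is not $(d+1)$-flexible, and let $Q_1,\dots,Q_N$ be the cores. For each $Q_i$ take a maximal family of disjoint paths of length two with ends in $Q_i$ and centre outside $Q_i$. Say it has $j$ members. Then $|Q_i|+j\le d$, since otherwise Lemma~\ref{lem:flex} applies with at most $\mu d$ of the centres as $Y$. In particular $j\le\mu d$. Each vertex of $Q_i$ that is on none of these paths has a neighbour outside $Q_i$ which is not a centre. By maximality these neighbours are distinct. So there is a matching $M_i$ of at least $(1-3\mu)d$ edges leaving $Q_i$, and we direct its edges away from~$Q_i$.

At most $\mu m\le2\mu Nd$ vertices lie in no core. For each such vertex which is the head of an arc, choose one such arc, attach the vertex to the core containing the tail, and set this arc aside. A core together with its attached vertices is a \emph{cell}. At least $0.8Nd$ arcs remain, each leading from a core to a different cell. Divide the cells into sources and sinks so that at least $Nd/5$ arcs go from sources to sinks.

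Suppose that three of these arcs go from $Q_i$ to the cell of $Q_{i'}$. Extend them into $Q_{i'}$ by arcs that were set aside. As $M_i$ and $M_{i'}$ are matchings, two of the resulting paths are disjoint, contrary to Fact~\ref{f:two}. So we obtain a simple bipartite graph on the $N$ cells with at least $Nd/10$ edges. It has a subgraph of minimum degree at least $d/10$, and hence a cycle of length $g\le5\log m/\log d\le\ell/5$.

At each source on this cycle, the two arcs have distinct tails, joined by a path of length at most two in the core. At each sink, the two heads coincide or are joined by a path of length at most four in the cell. So two source cores are joined by two disjoint paths of total length at most $4g\le\ell-4$, again contrary to Fact~\ref{f:two}.

\smallskip
{\sl Proof of (b).} Put $d'=d-m/d$. By (a) we have $\ell\ge d+2$, and the hypothesis gives $m/d\le(\frac12-\eps)d<d'$. Call a vertex $w$ a \emph{joint} if two of its neighbours are at distance more than $20$ in $H-w$. Let $W$ be the set of joints.

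Let $T$ induce a graph of diameter at most two, and put $W_T=(W\cap\Gamma(T))\setminus T$. Each $w\in W_T$ has a neighbour $w'$ at distance at least $10$ from $T$ in $H-w$. Let $B_w$ be the ball of radius $3$ around $w'$ in $H-w$. Then
\begin{equation}\label{eq:balls}
 \text{the sets $B_w$ with $w\in W_T$ are pairwise disjoint and avoid $T\cup\Gamma(T)$.}
\end{equation}
The second assertion is clear, and shows that no ball meets $W_T$. So if $B_{w_1}$ met $B_{w_2}$, there would be a path of length at most $8$ from $w_1'$ through $w_2$ to $T$ in $H-w_1$, which is impossible. Since $|B_w|\ge d$, we get $|W_T|\le m/d$. Taking $T=\{v\}$ shows that every vertex $v$ has at least $d'$ neighbours outside~$W$.

\begin{fact}\label{f:solid}
Every component $F$ of $H-W$ is solid.
\end{fact}
\begin{proof}
We have $\ell\le(2-\eps)d'$, so Lemma~\ref{lem:stab} applies to $H[F]$ with $d'$ in place of $d$. If it gives only one core, then $d'<|F|\le(\ell+\mu d')/(1-\mu)$, and $F$ is solid.

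Otherwise let $v_0\dots v_p$ be a shortest path in $F$ between two different cores, say $Q$ and $Q'$. The vertices $v_2,v_5,\dots$ with index at most $p-2$ have pairwise disjoint neighbourhoods in $F$, and these avoid all cores. So $p\le3+3\mu m/d'\le3+3\mu d$. Extend the path by vertices $v_{-1}\in Q$ and $v_{p+1}\in Q'$. For $0\le i\le p$ add a path of length at most $20$ from $v_{i-1}$ to $v_{i+1}$ avoiding $v_i$, which exists because $v_i\notin W$. The resulting graph has at most $21p+22\le\ell-4$ edges, and no vertex meets all its $Q$--$Q'$ paths. Menger's theorem now contradicts Fact~\ref{f:two}.
\end{proof}

Let $N\le m/d'<d$ be the number of components of $H-W$. We shall show that $N\le r(m,d)$, and then distribute the joints among the components. Let $J$ be the bipartite graph in which a joint is adjacent to a component if it has at least two neighbours in it.

For each component $F$ we have $|W_T|\le m/d<|F|$ with $T=F$. So some $v_F\in F$ is not the only neighbour in $F$ of any joint, and thus $\Gamma(v_F)\subseteq F\cup\Gamma_J(F)$. It follows that
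\[
 \sigma_F:=|F|+\deg_J(F)-d-1\ge0,
\]
and that $v_F$ is adjacent to all of $\Gamma_J(F)$ if $\sigma_F=0$. Hence any two joints in $\Gamma_J(F)$ are connected through $F$ by a path of length at most four, and by one of length two if $\sigma_F=0$.

Consider a cycle of $J$ through $g$ components, $g'$ of which have $\sigma_F>0$. Choose two of these components, enter and leave them at distinct vertices, and cross the others as just described. By Fact~\ref{f:two},
\begin{equation}\label{eq:girth}
 2g+2g'>\ell-4 .
\end{equation}
In particular $J$ has girth more than $d/3$, while it has at most $m\le d^2$ vertices. A graph with average degree $D\ge2$ and girth more than $2i$ has at least $(D-1)^i$ vertices~\cite{AHL}. Therefore
\begin{equation}\label{eq:sparse}
 e(J')\le(1+\mu)|V(J')|\qquad\text{for every }J'\subseteq J .
\end{equation}
For a set $W'$ of joints this yields
\begin{equation}\label{eq:Hall}
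 |\Gamma_J(W')|\ge
 \begin{cases}
 |W'|/2&\text{if all joints in $W'$ have $J$-degree at least $2$,}\\
 |W'|&\text{if all joints in $W'$ have $J$-degree at least $3$.}
 \end{cases}
\end{equation}

Put $c=e(J)-N-|W|$. Deleting the joints of $J$-degree at most one does not decrease the number of edges minus the number of vertices, and by~\eqref{eq:Hall} it leaves at most $3N$ vertices. So $c\le3\mu d$ by~\eqref{eq:sparse}. Counting the vertices of $H$, we find
\[
 m=|W|+\sum_F|F|=Nd+\sum_F\sigma_F-c .
\]
Suppose that $m\le Nd$. Then $0\le\sum_F\sigma_F\le c$, so $J$ has a cycle. For this cycle $g\le N\le(m+c)/d\le m/d+1$ and $g'\le c$. Hence $2g+2g'\le(1-2\eps+6\mu)d+2\le\ell-4$, contrary to~\eqref{eq:girth}. We conclude that $N<m/d$, that is, $N\le r(m,d)$.

Each ball $B_w$ contains a whole component, since its centre has a neighbour outside $W$ and components have diameter at most two. Apply~\eqref{eq:balls} with $T=\{v\}$ for a joint $v$. It shows that $|\Gamma(v)\cap W|$ plus the number of components meeting $\Gamma(v)$ is at most $N$. So $v$ has at least $d-N\ge(\frac12+\eps)q$ neighbours in the components belonging to $\Gamma_J(v)$.

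If a joint has at least $q/2+3$ neighbours in some component, call it \emph{strong} and assign it to such a component. Every other joint has $J$-degree at least two. If its $J$-degree is exactly two, it has at least six neighbours in each of the two components. By~\eqref{eq:Hall} and Hall's theorem, we can assign the joints that are not strong to $J$-neighbours so that each component receives at most two of $J$-degree two and at most one of larger $J$-degree. These at most three joints have disjoint pairs of neighbours in their component.

Some component, together with the joints assigned to it, has at least $\lceil m/N\rceil\ge q$ vertices. Apply Lemma~\ref{lem:flex} with its strong joints as $Y'$ and its other joints as $Y$. This shows that $H$ is $q$-flexible.
\end{proof}

\section{Concluding remarks}

\paragraph{\bf The window.}
For $m\le s^2<(2+\eps)m$ and $t\ge C\log n/\log s$, Theorem~\ref{thm:main} leaves at most one value undecided, namely $t=\lfloor q/2\rfloor$. The rings show that this cycle can be missing. Our proof stops here because a vertex may be adjacent to $d/2$ or more joints, so that the components of $H-W$ need not be solid. By Theorem~\ref{thm:transfer}, listing all exceptions is a question about ordinary cycles.

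\smallskip
\paragraph{\bf Short cycles.}
By Theorem~\ref{thm:transfer}, the best lower limit for $t$ in Theorem~\ref{thm:main}(ii) is governed by the largest minimum degree of a $C_{2t}$-free graph on $m$ vertices. For $t\ge k+2$, any progress on that problem carries over to powers of cycles with no loss.

\end{document}
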